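\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\sym}{{\rm Sym}}
\newcommand{\map}{{\rm Map}}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs for sofic topological pressure]{Sofic topological pressure: short proofs of the amenable comparison and the variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short self-contained proofs of Chung's two theorems on sofic topological pressure. The agreement with classical pressure for amenable groups is derived from H\"older's inequality and one random ordering, without quasi-tilings. The variational principle is derived directly from the definitions by a single use of compactness.
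\end{abstract}
\maketitle

\section{Introduction}

Topological pressure and its variational principle go back to Ruelle \cite{Ruelle} and Walters \cite{Walters}. Misiurewicz \cite{Mis} found a short proof for actions of $\Zb_+^n$, and the theory was later carried over to countable amenable groups; see \cite{Mou}.

Entropy for actions of sofic groups began with Bowen \cite{Bowen}. Kerr and Li developed its topological counterpart, proved the variational principle \cite{KL1}, and showed that both entropies take their classical values when the group is amenable \cite{KL2}. Building on their work, Chung \cite{Chung} defined the sofic topological pressure $P_\Sigma(f,X,G)$ and obtained two main results. The purpose of this paper is to give simpler proofs of both. The first compares $P_\Sigma(f,X,G)$ with the classical pressure $P(f,X,G)$.

\begin{theorem}[Chung]\label{T-amenable}
For every continuous action of a countable amenable group $G$ on a compact metrizable space $X$, every sofic approximation sequence $\Sigma$ for $G$ and every $f\in C(X)$, one has $P_\Sigma(f,X,G)=P(f,X,G)$.
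\end{theorem}

The proof in \cite{Chung}, like that for entropy in \cite{KL2}, rests on a Rokhlin lemma for sofic approximations, a form of the Ornstein--Weiss quasi-tiling theorem. It also uses the Ornstein--Weiss subadditivity lemma and Stirling estimates for the number of exceptional sets. We need none of these. We replace sums over separated sets by the expected maximum of a random weight. This quantity is multiplicative on products, is stable under perturbations that are small on average, and satisfies a Shearer-type inequality. Consequently the upper bound can use all translates of one finite set, however they overlap, and the lower bound can use pieces of any shape.

The ingredients have earlier sources. Downarowicz, Frej and Romagnoli \cite{DFR} explain how Shearer's inequality leads to an infimum formula for entropy. They show that the inequality holds for disjoint open covers and fails for general ones, which is the obstacle that the random weight removes. For partition functions on shift spaces, see \cite{BBBB}. The form of H\"older's inequality that we use is Finner's \cite{Finner}, and our upper bound is in the spirit of Burton's comparison of sofic and naive entropy \cite{Burton}. Partitions of unity appear in entropy theory in \cite{GLW}, and partition functions are estimated by randomly perturbed maxima in \cite{HJ}. Our random ordering is the device of Broder \cite{Broder} and of Calinescu, Karloff and Rabani \cite{CKR}. Here it reproves the known hyperfiniteness of sofic approximations of amenable groups \cite{ES}.

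The second result is the variational principle. In it, $M_G(X)$ is the set of $G$-invariant Borel probability measures on $X$, and $h_{\Sigma,\mu}(X,G)$ is the sofic measure entropy.

\begin{theorem}[Chung]\label{T-variational}
For every continuous action of a countable sofic group $G$ on a compact metrizable space $X$, every sofic approximation sequence $\Sigma$ for $G$ and every $f\in C(X)$, one has
$$P_\Sigma(f,X,G)=\sup\Big\{h_{\Sigma,\mu}(X,G)+\int_X f\,d\mu:\mu\in M_G(X)\Big\}.$$
In particular, $M_G(X)\neq\emptyset$ unless $P_\Sigma(f,X,G)=-\infty$.
\end{theorem}

The proof in \cite{Chung} follows \cite{KL1}: it builds almost invariant measures from finite nets by two pigeonhole arguments, and then passes to a limit. Barbieri and Meyerovitch \cite[Section 3]{BM} gave a short proof after recasting the definitions in terms of open sets of probability measures on $X^G$. We keep the original definitions and do not need $X^G$. We draw a map $[d]\to X$ with probability proportional to its weight, and take any measure on $X$ near which its empirical measure lies with non-vanishing probability. The mechanism is the familiar Laplace principle on a compact space, so the saving over \cite{BM} is smaller than the saving in Theorem \ref{T-amenable}. Our choice of measure is related to Shriver's result that, for finite-alphabet shifts, local limits of finitary Gibbs states are mixtures of equilibrium states \cite{Shriver}.

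Section 2 contains the definition of sofic pressure and a continuity lemma. Theorems \ref{T-amenable} and \ref{T-variational} are proved in Sections 3 and 4, which are independent of each other.

We close the Introduction with notation. Put $[d]=\{1,\dots,d\}$ and let $\sym(d)$ be its permutation group. A \emph{sofic approximation sequence} for a countable group $G$ is a sequence $\Sigma$ of maps $\sigma_i:G\to\sym(d_i)$ with $d_i\to\infty$ such that, for any $s,t\in G$, the proportion of $a\in[d_i]$ with
$$\sigma_{i,s}\sigma_{i,t}(a)=\sigma_{i,st}(a)\quad\text{and, if $s\neq t$,}\quad \sigma_{i,s}(a)\neq\sigma_{i,t}(a)$$
tends to $1$. The group is \emph{sofic} if it has such a sequence.

From now on we fix $G$ and $\Sigma$, a continuous action $\alpha_s(x)=sx$ of $G$ on a nonempty compact metrizable space $X$, a compatible metric $\rho$, and a function $f$ in the space $C(X)$ of continuous real functions. The letters $F$ and $T$ denote nonempty finite subsets of $G$. For a nonempty finite set $I$ and $\varphi,\psi\in X^I$, put
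$$\rho_2(\varphi,\psi)=\Big(\frac1{|I|}\sum_{a\in I}\rho(\varphi(a),\psi(a))^2\Big)^{1/2},\qquad \rho_\infty(\varphi,\psi)=\max_{a\in I}\rho(\varphi(a),\psi(a)).$$
A subset of $X^I$ is \emph{$\varepsilon$-separated} if its distinct elements are at $\rho_\infty$-distance at least $\varepsilon$. Such sets are finite by compactness, and $N_\varepsilon(A)$ is the largest size of one contained in $A$. We use the conventions $\log0=-\infty$ and, in Theorem \ref{T-variational}, $\sup\emptyset=-\infty$.

\section{Sofic topological pressure}

For a finite set $\cE\subset X^I$ and any $A\subset X^I$, put
$$W(\cE)=\sum_{\varphi\in\cE}\exp\Big(\sum_{a\in I}f(\varphi(a))\Big),\qquad M_\varepsilon(A)=\sup_{\cE\subset A\ \varepsilon\text{-separated}}W(\cE).$$
For $\delta>0$ and a map $\sigma:G\to\sym(d)$, put
$$\map(F,\delta,\sigma)=\{\varphi\in X^{[d]}:\rho_2(\alpha_s\circ\varphi,\varphi\circ\sigma_s)<\delta\text{ for all }s\in F\}.$$
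This set shrinks as $F$ grows and $\delta$ decreases.

\begin{definition}[\cite{Chung}]
The \emph{sofic topological pressure} of $f$ is $P_\Sigma(f,X,G)=\sup_{\varepsilon>0}P^\varepsilon_\Sigma$, where
$$P_\Sigma^\varepsilon=\inf_{F,\delta}\limsup_{i\to\infty}\frac1{d_i}\log M_\varepsilon(\map(F,\delta,\sigma_i)).$$
\end{definition}

Our proofs work for every compatible metric $\rho$, so we never have to change the metric.

\begin{lemma}\label{L-continuity}
Let $L\subset C(X)$ be nonempty and finite, and let $\theta>0$. For all sufficiently small $\delta>0$ the following holds. If $\sigma:G\to\sym(d)$, $\varphi\in\map(F,\delta,\sigma)$ and $s\in F$, then
$$\frac1d\sum_{a=1}^d\max_{g\in L}\big|g(\varphi(\sigma_sa))-g(s\varphi(a))\big|<\theta.$$
\end{lemma}

\begin{proof}
The functions in $L$ are bounded and uniformly continuous, so there is $C>0$ with $|g(x)-g(y)|\le\theta/2+C\rho(x,y)$ for all $g\in L$ and $x,y\in X$. By the Cauchy--Schwarz inequality, the average above is less than $\theta/2+C\delta$.
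\end{proof}

\section{Topological pressure in the amenable case}

In this section $G$ is amenable, and $\{F_n\}$ is a F{\o}lner sequence: $|sF_n\triangle F_n|/|F_n|\to0$ for every $s\in G$. Let
$$X_T=\{(tx)_{t\in T}:x\in X\}\subset X^T.$$
The classical pressure is
$$P(f,X,G)=\sup_{\varepsilon>0}P^\varepsilon,\qquad P^\varepsilon=\limsup_{n\to\infty}\frac1{|F_n|}\log M_\varepsilon(X_{F_n}).$$

\begin{remark}
The classical pressure can also be defined by covers, as in \cite{Mou,Chung}. One replaces $M_\varepsilon(X_T)$ by the infimum $P_1$ of $\sum_U\sup_{x\in U}\exp\sum_{t\in T}f(tx)$ over finite open covers of $X$ in each member of which all distances $\max_{t\in T}\rho(tx,ty)$ are less than $\varepsilon$. This gives the same pressure. Indeed, each member contains at most one point of an $\varepsilon$-separated set, and the $\varepsilon/2$-balls around a maximal $\varepsilon/2$-separated set form such a cover. Hence $M_\varepsilon(X_T)\le P_1\le e^{\kappa|T|}M_{\varepsilon/2}(X_T)$ for every $T$, once $\varepsilon$ is small in terms of $\kappa>0$.
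\end{remark}

Fix $\varepsilon,\kappa>0$. Take a continuous partition of unity $u_1,\dots,u_k$ on $X$ whose supports have diameter less than $\varepsilon$, and define the continuous functions
$$f_j=f+\log(ku_j+\kappa),\qquad j\in[k].$$
Given a nonempty finite set $I$, let $\xi_a=f_{w(a)}$ for $a\in I$, where the indices $w(a)$ are independent and uniform in $[k]$. For nonempty $A\subset X^I$, define
$$Z(A)=\Eb\,\sup_{\varphi\in A}\,\exp\Big(\sum_{a\in I}\xi_a(\varphi(a))\Big),$$
and let $Z(\emptyset)=0$. Then $Z$ is monotone in $A$ and is unchanged by relabelling $I$. By independence, $Z(A\times B)=Z(A)Z(B)$. Put
$$z(T)=\frac1{|T|}\log Z(X_T),\qquad z=\inf_Tz(T).$$
These numbers lie in $[-Q,Q]$, where $Q=\max_j\|f_j\|_\infty$. We shall see that $z$ is the growth rate of $Z$ in both the sofic and the classical setting. First we check that $Z$ can stand in for $M_\varepsilon$.

\begin{lemma}\label{L-compare}
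There is $\varepsilon'>0$ such that, for all $I$ and all $A\subset X^I$,
$$M_\varepsilon(A)\le Z(A)\le e^{2\kappa|I|}M_{\varepsilon'}(A).$$
\end{lemma}

\begin{proof}
Let $\cE\subset A$ be nonempty and $\varepsilon$-separated. For each $w\in[k]^I$, the product $\prod_au_{w(a)}(\varphi(a))$ is nonzero for at most one $\varphi\in\cE$. Since $e^{f_j}\ge ku_je^f$, we get
$$Z(A)\ge\sum_w\max_{\varphi\in\cE}\prod_a(u_{w(a)}e^f)(\varphi(a))=\sum_{\varphi\in\cE}\sum_w\prod_a(u_{w(a)}e^f)(\varphi(a))=W(\cE).$$

Next choose $\varepsilon'$ so that $\rho(x,y)<\varepsilon'$ implies $|f_j(x)-f_j(y)|\le\kappa$ for all $j$. Let $\cE$ be a maximal $\varepsilon'$-separated subset of $A$. Every element of $A$ is at $\rho_\infty$-distance less than $\varepsilon'$ from $\cE$, and $\Eb\,e^{\xi_a(x)}=(1+\kappa)e^{f(x)}$ for all $x\in X$. Therefore
$$Z(A)\le e^{\kappa|I|}\sum_{\varphi\in\cE}\prod_a\Eb\,e^{\xi_a(\varphi(a))}\le e^{2\kappa|I|}W(\cE).$$
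\end{proof}

The next lemma is a case of Finner's inequality \cite{Finner}.

\begin{lemma}\label{L-Holder}
Let $n\geq1$, and let $g_1,\dots,g_d$ be nonnegative functions of $(\xi_a)_{a\in I}$ such that each $\xi_a$ affects at most $n$ of them. Then
$$\Eb\prod_cg_c^{1/n}\le\prod_c(\Eb g_c)^{1/n}.$$
\end{lemma}

\begin{proof}
Let $\Eb_a$ denote averaging over $\xi_a$ alone. Apply H\"older's inequality to the factors that depend on $\xi_a$, adding factors equal to $1$ if there are fewer than $n$. This gives $\Eb_a\prod_cg_c^{1/n}\le\prod_c(\Eb_ag_c)^{1/n}$. The functions $\Eb_ag_c$ again satisfy the hypothesis, so we can repeat the step for each $a\in I$ in turn.
\end{proof}

\begin{lemma}\label{L-upper}
For every $T$ and $\theta>0$ there is $\delta>0$ such that
$$Z(\map(T,\delta,\sigma))\le e^{(z(T)+2\theta)d}$$
whenever $\sigma:G\to\sym(d)$ is such that $t\mapsto\sigma_tc$ is injective on $T$ for all but at most $\delta d$ points $c\in[d]$.
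\end{lemma}

\begin{proof}
Take $\delta$ as in Lemma \ref{L-continuity} for $L=\{f_1,\dots,f_k\}$, with $2Q\delta\le\theta$. For $c\in[d]$ put
$$g_c=\max_{x\in X}\,\exp\Big(\sum_{t\in T}\xi_{\sigma_tc}(tx)\Big).$$
Each $\sigma_t$ is a permutation, so every $\varphi\in\map(T,\delta,\sigma)$ satisfies
$$\sum_{a=1}^d\xi_a(\varphi(a))=\frac1{|T|}\sum_{c=1}^d\sum_{t\in T}\xi_{\sigma_tc}(\varphi(\sigma_tc))\le\theta d+\frac1{|T|}\sum_{c=1}^d\log g_c.$$
The variable $\xi_a$ affects $g_c$ only if $c=\sigma_t^{-1}a$ for some $t\in T$. Lemma \ref{L-Holder} with $n=|T|$ thus yields
$$Z(\map(T,\delta,\sigma))\le e^{\theta d}\prod_{c=1}^d(\Eb g_c)^{1/|T|}.$$
If $t\mapsto\sigma_tc$ is injective on $T$, the factor indexed by $c$ equals $e^{z(T)}$. Each of the at most $\delta d$ other factors is at most $e^Q\le e^{z(T)+2Q}$.
\end{proof}

\begin{lemma}\label{L-lower}
For every $F$ and $\delta>0$, one has $Z(\map(F,\delta,\sigma_i))\ge e^{zd_i}$ for all large $i$.
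\end{lemma}

\begin{proof}
Choose $\eta>0$ with $2\eta|F|\diam(X,\rho)^2<\delta^2$. Taking $R=F_n^{-1}$ for a large $n$, we have $|R\triangle Rs|\le\eta|R|$ for all $s\in F$. Write $\sigma=\sigma_i$ and $d=d_i$. Call $a\in[d]$ \emph{regular} if $r\mapsto\sigma_ra$ is injective on $R\cup RF$ and $\sigma_r\sigma_sa=\sigma_{rs}a$ for all $r\in R$ and $s\in F$. Let $i$ be so large that at most $\eta d$ points are not regular.

Consider any linear order on $[d]$. For $a\in[d]$, let $c(a)$ be the first element of $\{\sigma_ra:r\in R\}$, and pick $r(a)\in R$ with $\sigma_{r(a)}a=c(a)$. Let $A$ be the set of all maps of the form
$$\varphi(a)=r(a)^{-1}x_{c(a)},\qquad\text{with }x_1,\dots,x_d\in X.$$
Since $c(a)$ and $r(a)$ determine $a$, the map $a\mapsto r(a)^{-1}$ sends each nonempty fibre $J$ of $c$ bijectively onto a set $T_J\subset G$. Thus $A$ is the product of the sets $X_{T_J}$, up to relabelling, and
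$$Z(A)=\prod_JZ(X_{T_J})\ge\prod_Je^{z|J|}=e^{zd}.$$

It remains to find an order for which $A\subset\map(F,\delta,\sigma)$. Call $(a,s)\in[d]\times F$ \emph{matched} if $c(\sigma_sa)=c(a)$ and $r(\sigma_sa)s=r(a)$. In that case $\varphi(\sigma_sa)=s\varphi(a)$ for all $\varphi\in A$.

Choose the order uniformly at random, and let $a$ be regular and $s\in F$. Then $c(a)$ is the first of the points $\sigma_ra$ with $r\in R$, and $c(\sigma_sa)$ is the first of those with $r\in Rs$. Let $r_0$ index the first of the distinct points $\sigma_ra$ with $r\in R\cup Rs$; it is uniformly distributed in $R\cup Rs$. If $r_0\in R\cap Rs$, then $c(a)=\sigma_{r_0}a=c(\sigma_sa)$ and $r(a)=r_0=r(\sigma_sa)s$, so $(a,s)$ is matched. Hence $(a,s)$ is unmatched with probability at most $|R\triangle Rs|/|R|\le\eta$.

Counting the non-regular points as well, the expected number of unmatched pairs is at most $2\eta|F|d$. Fix an order with no more than this many. Then for all $\varphi\in A$ and $s\in F$,
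$$\rho_2(\alpha_s\circ\varphi,\varphi\circ\sigma_s)^2\le2\eta|F|\diam(X,\rho)^2<\delta^2.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-amenable}]
Lemmas \ref{L-upper} and \ref{L-lower} give
\begin{equation}\label{E-sofic}
\inf_{F,\delta}\limsup_{i\to\infty}\frac1{d_i}\log Z(\map(F,\delta,\sigma_i))=z.
\end{equation}

Lemma \ref{L-upper} also applies to F{\o}lner sets, with $F_n$ in place of $[d]$. For $s\in G$, let $\tau_{n,s}$ be a permutation of $F_n$ with $\tau_{n,s}c=sc$ whenever $c$ and $sc$ lie in $F_n$. Fix $T$ and $\theta$, and take $\delta$ from that lemma. The proportion of $c\in F_n$ with $Tc\subset F_n$ tends to $1$. For such $c$, the map $t\mapsto\tau_{n,t}c$ is injective on $T$, and $\varphi(\tau_{n,t}c)=t\varphi(c)$ for all $t\in T$ and $\varphi\in X_{F_n}$. So for large $n$ we have $X_{F_n}\subset\map(T,\delta,\tau_n)$ and $z\le z(F_n)\le z(T)+2\theta$. As $T$ and $\theta$ are arbitrary,
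\begin{equation}\label{E-Folner}
\lim_{n\to\infty}\frac1{|F_n|}\log Z(X_{F_n})=z.
\end{equation}

By Lemma \ref{L-compare}, the identities \eqref{E-sofic} and \eqref{E-Folner} imply
$$P_\Sigma^\varepsilon\le z\le P^{\varepsilon'}+2\kappa\qquad\text{and}\qquad P^\varepsilon\le z\le P_\Sigma^{\varepsilon'}+2\kappa.$$
Thus $P_\Sigma^\varepsilon\le P(f,X,G)+2\kappa$ and $P^\varepsilon\le P_\Sigma(f,X,G)+2\kappa$. Since $\varepsilon$ and $\kappa$ were arbitrary, the two pressures are equal.
\end{proof}

\begin{remark}
For every $T$ we have $P^\varepsilon\le z\le z(T)\le|T|^{-1}\log M_{\varepsilon'}(X_T)+2\kappa$. Hence
$$P(f,X,G)=\sup_{\varepsilon>0}\inf_T\frac1{|T|}\log M_\varepsilon(X_T).$$
For $f=0$, the open cover version of this formula was proved in \cite{DFR} by means of the classical variational principle, and again in \cite{QLZ} by means of quasi-tilings.
\end{remark}

\section{The variational principle}

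In this section $G$ is any countable sofic group. Let $M(X)$ be the weak* compact space of Borel probability measures on $X$, and write $\mu(g)=\int_Xg\,d\mu$. The \emph{empirical measure} $m_\varphi\in M(X)$ of $\varphi\in X^{[d]}$ is given by $m_\varphi(g)=\frac1d\sum_ag(\varphi(a))$.

\subsection{Sofic measure entropy}
For $\mu\in M(X)$ and a nonempty finite set $L\subset C(X)$, let $\map_\mu(F,L,\delta,\sigma)$ consist of those $\varphi\in\map(F,\delta,\sigma)$ whose empirical measure lies in the open set
$$U_\mu(L,\delta)=\{\nu\in M(X):|\nu(g)-\mu(g)|<\delta\text{ for all }g\in L\}.$$
Put
$$h^\varepsilon_\mu=\inf_{F,L,\delta}\limsup_{i\to\infty}\frac1{d_i}\log N_\varepsilon(\map_\mu(F,L,\delta,\sigma_i)).$$
The infimum is unchanged if we require that $f\in L$ and that $\delta$ be small. For $\mu\in M_G(X)$, the \emph{sofic measure entropy} is $h_{\Sigma,\mu}(X,G)=\sup_{\varepsilon>0}h_\mu^\varepsilon$. This is the form of the definition given in \cite[Section 3]{KL2} and used in \cite{Chung}.

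\begin{lemma}\label{L-invariant}
If $\mu\in M(X)$ and $h^\varepsilon_\mu>-\infty$, then $\mu\in M_G(X)$.
\end{lemma}

\begin{proof}
Let $g\in C(X)$, $s\in G$ and $\theta>0$. For every $\delta>0$, the hypothesis provides $\sigma$ and $\varphi\in\map_\mu(\{s\},\{g,g\circ\alpha_s\},\delta,\sigma)$. Since $\sigma_s$ is a permutation, Lemma \ref{L-continuity} gives $|m_\varphi(g)-m_\varphi(g\circ\alpha_s)|<\theta$ when $\delta$ is small. Then $|\mu(g)-\mu(g\circ\alpha_s)|<\theta+2\delta$, and this bound is arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{T-variational}}
The weight of $\varphi\in X^{[d]}$ is $\exp(d\,m_\varphi(f))$. So if $f\in L$ and $\cE\subset\map_\mu(F,L,\delta,\sigma)$ is finite, then
\begin{equation}\label{E-weight}
|\cE|\,e^{(\mu(f)-\delta)d}\le W(\cE)\le|\cE|\,e^{(\mu(f)+\delta)d}.
\end{equation}
Applying the first inequality to $\varepsilon$-separated sets of maximal size and letting $\delta\to0$, we get $P_\Sigma^\varepsilon\ge h_\mu^\varepsilon+\mu(f)$ for all $\varepsilon$ and $\mu$. Thus $P_\Sigma(f,X,G)$ is at least the supremum in the theorem.

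Conversely, let $b<P_\Sigma(f,X,G)$ be a real number, and choose $\varepsilon$ with $b<P_\Sigma^\varepsilon$. Let $K_n$ be nonempty finite sets increasing to $G$. By the definition of $P^\varepsilon_\Sigma$, there are indices $i_1<i_2<\cdots$ and $\varepsilon$-separated sets
$$\cE_n\subset\map(K_n,1/n,\sigma_{i_n})\quad\text{with}\quad W(\cE_n)\ge e^{bd_{i_n}}.$$
Define probability measures $\lambda_n$ on $M(X)$ by
$$\lambda_n(U)=\frac{W(\cE_n(U))}{W(\cE_n)},\qquad\text{where }\cE_n(U)=\{\varphi\in\cE_n:m_\varphi\in U\}.$$
There is $\mu\in M(X)$ such that $\limsup_n\lambda_n(U)>0$ for every open neighbourhood $U$ of $\mu$. Otherwise, by compactness, finitely many open sets $U$ with $\lambda_n(U)\to0$ would cover $M(X)$.

Given $F$, $L\ni f$ and $\delta$, take $U=U_\mu(L,\delta)$. There is $q>0$ such that $\lambda_n(U)\ge q$ for infinitely many $n$. When such an $n$ is large, $\cE_n(U)$ is an $\varepsilon$-separated subset of $\map_\mu(F,L,\delta,\sigma_{i_n})$, and \eqref{E-weight} gives
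$$q\,e^{bd_{i_n}}\le W(\cE_n(U))\le N_\varepsilon(\map_\mu(F,L,\delta,\sigma_{i_n}))\,e^{(\mu(f)+\delta)d_{i_n}}.$$
Since $d_{i_n}\to\infty$ and $F,L,\delta$ are arbitrary, $h^\varepsilon_\mu\ge b-\mu(f)$. By Lemma \ref{L-invariant} the measure $\mu$ is invariant, and $h_{\Sigma,\mu}(X,G)+\mu(f)\ge b$. This proves the reverse inequality, and also shows that $M_G(X)\ne\emptyset$ when $P_\Sigma(f,X,G)\neq-\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BM} S. Barbieri and T. Meyerovitch, The Lanford--Ruelle theorem for actions of sofic groups, \emph{Trans. Amer. Math. Soc.} 376 (2023), 1299--1342.

\bibitem{BBBB} E. R. Beltr\'an, R. Bissacot, L. Borsato and R. Brice\~no, Thermodynamic formalism for amenable groups and countable state spaces, arXiv:2302.05557.

\bibitem{Bowen} L. Bowen, Measure conjugacy invariants for actions of countable sofic groups, \emph{J. Amer. Math. Soc.} 23 (2010), 217--245.

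\bibitem{Broder} A. Z. Broder, On the resemblance and containment of documents, in \emph{Compression and Complexity of Sequences 1997}, IEEE, 21--29.

\bibitem{Burton} P. Burton, Naive entropy of dynamical systems, \emph{Israel J. Math.} 219 (2017), 637--659.

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, Approximation algorithms for the 0-extension problem, \emph{SIAM J. Comput.} 34 (2005), 358--372.

\bibitem{Chung} N.-P. Chung, Topological pressure and the variational principle for actions of sofic groups, \emph{Ergodic Theory Dynam. Systems} 33 (2013), 1363--1390; arXiv:1110.0699.

\bibitem{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, Shearer's inequality and infimum rule for Shannon entropy and topological entropy, in \emph{Dynamics and Numbers}, Contemp. Math. 669, 2016; arXiv:1502.07459.

\bibitem{ES} G. Elek and E. Szab\'o, Sofic representations of amenable groups, \emph{Proc. Amer. Math. Soc.} 139 (2011), 4285--4291.

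\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{GLW} \'E. Ghys, R. Langevin and P. Walczak, Entropie mesur\'ee et partitions de l'unit\'e, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 303 (1986), 251--254.

\bibitem{HJ} T. Hazan and T. Jaakkola, On the partition function and random maximum a-posteriori perturbations, in \emph{Proc. 29th International Conference on Machine Learning}, 2012.

\bibitem{KL1} D. Kerr and H. Li, Entropy and the variational principle for actions of sofic groups, \emph{Invent. Math.} 186 (2011), 501--558.

\bibitem{KL2} D. Kerr and H. Li, Soficity, amenability, and dynamical entropy, \emph{Amer. J. Math.} 135 (2013), 721--761.

\bibitem{Mis} M. Misiurewicz, A short proof of the variational principle for a $\Zb_+^N$ action on a compact space, \emph{Ast\'erisque} 40 (1976), 147--157.

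\bibitem{Mou} J. Moulin Ollagnier, \emph{Ergodic Theory and Statistical Mechanics}, Lecture Notes in Math. 1115, Springer, 1985.

\bibitem{QLZ} Y. Qu, B. Liang and G. Zhang, Finite thickening of Ornstein--Weiss limits and relative mean dimension, arXiv:2612.05274.

\bibitem{Ruelle} D. Ruelle, Statistical mechanics on a compact set with $\Zb^\nu$ action satisfying expansiveness and specification, \emph{Trans. Amer. Math. Soc.} 185 (1973), 237--251.

\bibitem{Shriver} C. Shriver, Equilibrium and nonequilibrium Gibbs states on sofic groups, arXiv:2305.11803.

\bibitem{Walters} P. Walters, A variational principle for the pressure of continuous transformations, \emph{Amer. J. Math.} 97 (1975), 937--971.

\end{thebibliography}
\end{document}
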